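\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,framed}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Port}{\textsc{Port}}
\newcommand{\Rank}{\textsc{Rank}}
\newcommand{\Present}{\textsc{Present}}
\newcommand{\Light}{\textsc{Light}}
\newcommand{\Names}{\textsc{Names}}
\newcommand{\Marked}{\textsc{Marked}}
\renewcommand{\paragraph}[1]{\medskip\noindent\textbf{#1.}}

\begin{document}
\title{Densest Subgraphs and Five-Colorings\\ in Logarithmic Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every fixed $\eps>0$, we give a deterministic algorithm that finds a $(1-\eps)$-approximate densest subgraph of any $n$-vertex graph using $O(\log n)$ bits of work space. To our knowledge, the best previous bound for any constant ratio was $O(\log^2 n)$, obtained by simulating parallel algorithms. It follows that the degeneracy can be approximated in logarithmic space within every factor above $2$, which matches the P-hardness threshold of Anderson and Mayr. The same technique five-colors planar graphs in logarithmic space, even from lists.

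The parallel algorithms for these problems run for $\Theta(\log n)$ rounds, and a direct simulation stores a vertex name for each round. We store $O(1)$ bits per round on average. We name an edge by its rank among the surviving edges at a vertex, and we \emph{delay} deletions so that a computation holding a $j$-bit rank only asks about rounds that lie $\Omega(j)$ steps in the past. Graphs of unbounded density are handled by peeling many edge samples side by side, with majority votes along an expander.
\end{abstract}

\section{Introduction and Related Work}

We study how much memory is needed to find the densest part of a graph. For a graph $G=(V,E)$ and a nonempty set $S\subseteq V$, let $e(S)$ be the number of edges inside $S$. The \emph{density} of $S$ is $e(S)/|S|$, and $\rho(G)$ denotes the maximum density. This parameter determines the usual measures of sparsity up to small factors. For instance, the \emph{degeneracy} $\mathsf{degen}(G)$, the largest minimum degree of a subgraph, satisfies $\rho(G)\le \mathsf{degen}(G)\le 2\rho(G)$.

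\paragraph{Computing dense subgraphs} A densest subgraph can be found in polynomial time using maximum flows~\cite{Gol84}. Repeatedly deleting a vertex of minimum degree, known as \emph{peeling}, gives a $2$-approximation~\cite{Cha00}. Coloring the vertices in the reverse order of deletion is also the standard way to color sparse graphs~\cite{MB83}. Peeling keeps track of the deleted vertices, and so its direct implementation needs linear memory.

\subsection{Setup}

\paragraph{Model} The input is read-only, the output is write-only, and we count the bits of work space. A \emph{logspace} algorithm is deterministic and uses $O(\log n)$ bits. It can hold only a constant number of vertex names, and it runs in polynomial time. Approximation in this model was studied by Tantau~\cite{Tan07} and by Biswas, Raman, and Saurabh~\cite{BRS21}.

\subsection{Previous bounds, and our results}

Anderson and Mayr~\cite{AM84} showed in 1984 that the degeneracy can be approximated in NC within any factor above $2$, and that achieving any factor below $2$ is P-hard. For the densest subgraph, $O(\log n)$ parallel rounds give a ratio of $2+\eps$ by peeling~\cite{BKV12}, and $1+\eps$ by multiplicative weights~\cite{BGM14,SV20}. Simulating these rounds by recomputation takes $O(\log^2 n)$ space and $n^{O(\log n)}$ time. A constant number of rounds fits in logspace, but gives only a ratio of $n^{\gamma}$ for a constant $\gamma>0$. As far as we know, the following question has remained open.
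\begin{center}
\emph{Can the densest subgraph be approximated within a constant factor in logspace?}
\end{center}

\paragraph{Our results} We show that the problem has a logspace approximation scheme.

\begin{theorem}\label{thm:main}
For every fixed $\eps>0$, there is a logspace algorithm that, given a graph $G$, outputs a vertex set of density at least $(1-\eps)\rho(G)$.
\end{theorem}

The density of this set estimates the degeneracy, which gives the next statement. By~\cite{AM84}, the constant $2$ in it cannot be lowered unless $\mathrm L=\mathrm P$.

\begin{corollary}
The degeneracy can be approximated in logspace within any fixed factor above $2$.
\end{corollary}

Our second result concerns coloring. Planar graphs can be colored from arbitrary lists of size five~\cite{Tho94}. Goldberg, Plotkin, and Shannon~\cite{GPS88} found five-colorings in $O(\log n\log^* n)$ parallel time, and Postle~\cite{Pos19} found list colorings in $O(\log n)$ distributed rounds. The latter again yields $O(\log^2 n)$ space. We know of no earlier logspace algorithm that colors planar graphs with any constant number of colors.

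\begin{theorem}\label{thm:color}
A proper coloring of $G$ from given lists can be found in logspace in the following cases.
\begin{enumerate}
\item[(a)] $G$ is planar with girth at least $g\in\{3,4,5\}$, and the lists have size $8-g$. In particular, every planar graph can be five-colored in logspace.
\item[(b)] $2\rho(G)\le d$ for a fixed $d$, and the lists have size $\lfloor d\rfloor+1$.
\end{enumerate}
In both cases, a maximal independent set can also be found in logspace.
\end{theorem}

We have not tried to optimize the constants, including their dependence on $\eps$.

\subsection{Method}

\paragraph{The cost of recomputation} To decide whether a vertex survives round $t$, one asks which of its neighbors survive round $t-1$. Each pending question must remember which neighbor is being examined and how to get back from it. With bounded degrees this costs $O(1)$ bits. But even a planar graph can have vertices with $n^{0.1}$ neighbors, of which only three are left by round $t$.

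\paragraph{Ranks and delayed deletions} We keep a single current vertex and store only return addresses, as in Reingold's connectivity algorithm~\cite{Rei08}. Our address for an edge is its \emph{rank} among the edges at its endpoint that survive a given round. Ranks for recent rounds are short. They are decoded by scanning the list of an older round, whose ranks are longer.

To make this affordable, we fix a constant $K$ and let a vertex disappear at time $t$ only if its degrees at the relevant earlier times $t-j$ were at most $K^j$. A computation that holds a rank of $O(j)$ bits then only makes calls that go back $\Omega(j)$ rounds. The stack therefore has $O(t)$ bits in total. In a sparse graph few vertices are delayed, and $O(\log n)$ rounds still suffice.

\paragraph{Unbounded density} If $\rho$ is large, even the most recent ranks are long. We therefore sample the edges at rate $\Theta(1/\rho)$. Sampling at this rate inside peeling is used in the sublinear-time algorithms of Eden, Mossel, and Ron~\cite{EMR22} and of Dai, Ghaffari, and Portmann~\cite{DGP25}. The latter take majorities of independent recursive calls to keep the sampling errors from compounding. We also use majorities, but we cannot store independent samples. We instead peel all samples of a pairwise independent family together, and take the majorities along an expander on the seeds, as in deterministic amplification~\cite{KPS85}. The errors are then correlated with the samples, and the analysis has to allow for this.

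\paragraph{Removing the factor two} Peeling finds a set in which most degrees are at least about $\rho$, and such a set may have density only $\rho/2$. We avoid this loss by peeling the product of $G$ with a band graph of constant size. This is a worst-case form of \emph{spatial coupling}, which comes from coding theory~\cite{KRU11} and which Walzer~\cite{Wal21} used to peel random hypergraphs up to their orientability threshold.

\paragraph{Roadmap} Section~\ref{sec:warm} develops delayed peeling and proves Theorem~\ref{thm:color}. Section~\ref{sec:main} proves Theorem~\ref{thm:main}.

\subsection{Other related work}

\paragraph{Sparse graphs} Barenboim and Elkin~\cite{BE10} used peeling in $O(\log n)$ layers for distributed coloring. Pilipczuk, Siebertz, and Toru\'nczyk~\cite{PST18} implemented such layerings and colorings by circuits of logarithmic depth and unbounded fan-in. For maximum degree $\Delta$, a maximal independent set can be found in $O(\Delta\log n)$ space~\cite{BRS21}.

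\paragraph{Derandomization} A recent preprint proves $\mathrm L=\mathrm{BPL}$~\cite{OAI26}. We do not use this result. The obstacle here is the size of the recursion stack, which randomized peeling algorithms face as well.

\section{Preliminaries}

\paragraph{Notations} Auxiliary graphs may have parallel edges but no loops, and degrees count edges. The edges at each vertex are numbered $1,2,\dots$, and these numbers are called \emph{ports}. We use two standard facts. A composition of constantly many logspace algorithms runs in logspace. Every multigraph $J$ has an orientation with out-degrees at most $\lceil\rho(J)\rceil$~\cite{Hak65}.

\paragraph{Sampling} The first lemma bounds how much of a sample can be concentrated on a rare event.

\begin{lemma}\label{lem:pair}
Let $Y$ be a sum of pairwise independent indicators with mean $y$, and let $F$ be any event of probability at most $f\le1$. Then $\operatorname{Var}Y\le y$, and
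\[
\E[Y\mathbf 1_F]\le fy+\sqrt{fy}\le\sqrt f\,(y+\sqrt y).
\]
\end{lemma}
\begin{proof}
The variances of the indicators add up. By Cauchy--Schwarz, $\E[(Y-y)\mathbf 1_F]\le\sqrt{fy}$.
\end{proof}

\paragraph{Majorities} Let $\Pi$ be a list of permutations of a finite set $Z$. For $U\subseteq Z$, let $\mu(U)=|U|/|Z|$, and let $\operatorname{Maj}(U)$ be the set of all $z$ such that $\pi(z)\in U$ for at least half of the $\pi\in\Pi$.

\begin{lemma}\label{lem:maj}
Fix $\beta>0$. For every prime $p$, there is a list $\Pi$ of $O(1)$ permutations of $Z=\mathbb F_p^2$, computable and invertible in space $O(\log p)$, such that
\begin{enumerate}
\item[(a)] if $\mu(U)\le1/4$, then $\mu(\operatorname{Maj}(U))\le\beta\mu(U)$;
\item[(b)] if $\mu(U)\ge3/4$, then $1-\mu(\operatorname{Maj}(U))\le\beta(1-\mu(U))$.
\end{enumerate}
\end{lemma}
\begin{proof}
The Margulis--Gabber--Galil graph on $Z$ is given by eight affine permutations. Its nontrivial normalized eigenvalues have absolute value at most $5\sqrt2/8<1$~\cite[Section~8]{HLW06}. Let $\Pi$ consist of all products of a fixed number of these permutations, chosen so that the eigenvalue bound $\gamma$ of the powered graph satisfies $16\gamma^2\le\beta$. Put $u=\mu(U)$, and let $f(z)$ be the fraction of $\pi$ with $\pi(z)\in U$. Then $\E_z(f(z)-u)^2\le\gamma^2u(1-u)$. Both claims follow from Chebyshev's inequality with deviation $1/4$.
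\end{proof}

\section{Warm up: Delayed Peeling and Five-Coloring}\label{sec:warm}

\subsection{Algorithm}

Fix a multigraph $H$ and an integer constant $K\ge4$. The process defines sets $V(H)=A_0\supseteq A_1\supseteq\cdots$ of \emph{present} vertices and sets $\emptyset=M_{-1}\subseteq M_0\subseteq\cdots$ of \emph{marked} vertices, in the order $A_0,M_0,A_1,M_1,\dots$. For any vertex $x$, let $E_i(x)$ be the list of edges from $x$ to $A_i$, in port order, and let $d_i(x)=|E_i(x)|$. The position of an edge in this list is its \emph{$i$-rank} at $x$. Thus $0$-ranks are ports. Let $m(x)$ be the first $i$ with $x\in M_i$, or $\infty$ if there is none.

\begin{framed}
\noindent\textbf{Delayed peeling.} A vertex $x$ is absent from $A_t$ if and only if
\begin{equation}\label{eq:remove}
m(x)<t\qquad\text{and}\qquad d_k(x)\le K^{t-k}\ \text{ for all }0\le k\le m(x).
\end{equation}
A vertex $x$ is \emph{light at time $i$} if $x\notin M_{i-1}$ and $d_k(x)\le K^{i+1-k}$ for all $0\le k\le i$.
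\end{framed}

Every vertex outside $M_{i-1}$ belongs to $A_i$. A vertex that is light at time $i$ and is marked at that time disappears at time $i+1$. Other marked vertices may have to wait.

\paragraph{Local marking rules} A marking rule comes with a constant $\ell$ and a list $\Pi$ of $O(1)$ permutations of $V(H)$, computable and invertible in logspace. The rule is \emph{local} if a logspace procedure decides whether $x\in M_i$ using the following requests, where $y=x$ or $y=\pi(x)$ for some $\pi\in\Pi$.
\begin{enumerate}
\item[(R1)] Is $y\in M_{i-1}$?
\item[(R2)] Given $r_1,\dots,r_s\le K$ with $0\le s\le\ell$, consider the walk $y=y_0,\dots,y_s$ whose $a$-th edge has $i$-rank $r_a$ at $y_{a-1}$. If it exists and all its vertices are light at time $i$, the answer lists the vertices $y_a$ and their degrees $d_i(y_a)$. Otherwise the answer is $\bot$.
\end{enumerate}
Whenever the procedure makes a request, its work space is erased, except for $x$, $i$, and $O(1)$ bits.

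\paragraph{The rule for coloring} We use the terminology of~\cite{Pos19}. A \emph{$C$-pocket} of a graph $G$ is a connected induced subgraph $Q$ with at most $C$ vertices, each of degree at most $C$ in $G$. It is \emph{$r$-deletable} if it can be properly colored from any lists in which each $v$ has at least $r-(\deg_G v-\deg_Q v)$ colors. Call a graph \emph{$(r,C)$-reducible} if each of its induced subgraphs $G'$ has at least $|V(G')|/(2C)$ pairwise disjoint $r$-deletable $C$-pockets.

\begin{theorem}[Postle {\cite[Theorem~2.7]{Pos19}}]\label{thm:postle}
There is an integer $C$ such that every planar graph of girth at least $g\in\{3,4,5\}$ is $(8-g,C)$-reducible.
\end{theorem}

The graphs in Theorem~\ref{thm:color}(b) are also $(r,C)$-reducible, with $r=\lfloor d\rfloor+1$ and $C$ depending only on $d$. Indeed, in each induced subgraph at least a $1-d/r$ fraction of the vertices have degree below $r$, and each of these forms an $r$-deletable pocket.

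\begin{framed}
\noindent\textbf{Pocket rule.} Let $H=G$ be $(r,C)$-reducible, and let $K=16C^2$. At time $i$, mark every vertex that lies in an $r$-deletable $C$-pocket of $G[A_i]$ consisting of light vertices.
\end{framed}

This rule is local. A pocket containing $x$ is the vertex set of a walk of length at most $2C$ from $x$, so we try the constantly many rank sequences. Given the names and degrees, deletability is a lookup in a finite table.

\subsection{Analysis}

We first bound the space needed for an arbitrary local rule. We then bound the number of rounds of the pocket rule and construct the coloring.

\subsubsection{Space}

\begin{lemma}\label{lem:sim}
Suppose that $H$ is computable from the input in logspace and that the marking rule is local. Then, for $t=O(\log n)$, membership in $A_t$ can be decided in logspace.
\end{lemma}

\begin{proof}
We use a stack and $O(1)$ global registers of $O(\log n)$ bits. One register holds a vertex, called the \emph{pebble}. The \emph{port register} names an edge at the pebble. To \emph{cross} is to move the pebble along this edge and to replace the port by the port of the same edge at the new vertex. Crossing twice restores both registers. The other registers hold the time parameters of the running routine, return values, and scratch work.

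We define mutually recursive routines. Each returns with the pebble where it found it.

\paragraph{Converting between ranks and ports} The first two routines have parameters $0\le i<t$. They require the pebble $x$ to satisfy
\begin{equation}\label{eq:pre}
x\in A_i\qquad\text{and}\qquad d_k(x)\le K^{t-k}\ \text{ for all }0\le k<i.
\end{equation}
For $r\le K^{t-i}+1$, the routine $\Port(i,t,r)$ puts the edge of $i$-rank $r$ in the port register, or returns $\bot$ if $r>d_i(x)$. The routine $\Rank(i,t)$ returns the $i$-rank of the edge in the port register, which must belong to $E_i(x)$. For $i=0$ both are elementary operations without recursion. For $i>0$, put $h=\max\{0,2i-t\}$, so that $h<i$ and $t-h\le2(t-i)$.
\begin{itemize}
\item $\Port(i,t,r)$ scans $r'=1,2,\dots$. For each $r'$ it calls $\Port(h,t,r')$, crosses, calls the routine $\Present(i)$ below to test membership in $A_i$, and crosses back. It stops at the $r$-th positive answer, or returns $\bot$ when $E_h(x)$ is exhausted.
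\item $\Rank(i,t)$ first obtains $r^*=\Rank(h,t)$. It performs the same scan for $r'\le r^*$ and returns the number of positive answers.
\end{itemize}
By~\eqref{eq:pre}, all counters are at most $K^{2(t-i)}+1$.

\paragraph{Testing presence} For $t\ge1$, the routine $\Present(t)$ decides whether the pebble $y$ is in $A_t$. The port register may hold an edge whose other end is in $A_{t-1}$, and in that case the routine restores the register before returning. This requirement is met in the scans above, because $x\in A_i$.

If $d_0(y)>K^t$, the routine answers yes. Otherwise it does the following for $i=0,\dots,t-1$, with $i'=\max\{0,i-1\}$. Steps 1 and 3 are skipped if there is no edge to preserve.
\begin{enumerate}
\item Store $r=\Rank(i',t)$.
\item Test whether $d_i(y)\le K^{t-i}$ by calling $\Port(i,t,K^{t-i}+1)$. If so, call $\Marked(i)$, which decides whether $y\in M_i$.
\item Restore the port register by calling $\Port(i',t,r)$, and discard $r$.
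\item If the degree test failed, answer yes. If it passed and $y\in M_i$, answer no.
\end{enumerate}
If the loop ends, the answer is yes. When iteration $i$ starts, we have $y\notin M_{i-1}$, and all earlier degree tests have passed. Hence~\eqref{eq:pre} holds for every call, and $r\le K^{t-i+1}$. The answer is correct by~\eqref{eq:remove}.

The routine $\Light(i)$ runs like $\Present(i+1)$ but omits the call $\Marked(i)$. The pebble is light at time $i$ exactly when this run reaches the end of its loop.

\paragraph{Following walks} Suppose that both ends of an edge satisfy~\eqref{eq:pre}. Given its $i$-rank $r$ at the pebble, we can \emph{step} along it: call $\Port(i,t,r)$, cross, and store $\Rank(i,t)$. The stored rank lets us step back later.

The routine $\Names(i,t)$, for $i<t$, receives the $i$-ranks of a walk of length at most $\ell$ from the pebble. All vertices of the walk must be light at time $t-1$. The routine returns their names. If $i=0$, it traces the walk directly, as an elementary operation. Otherwise it steps along the walk. Before each step it calls $\Port(i,t,r)$ and then $\Rank(h,t)$, with $h=\max\{0,2i-t\}$, and stores the resulting $h$-rank. It then steps back to the start and calls $\Names(h,t)$ on the stored ranks. It holds $O(\ell)$ numbers, each at most $K^{2(t-i)}$.

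Finally, $\Marked(i)$ runs the procedure of the marking rule. To serve a request about $\pi(x)$, it applies $\pi$ to the pebble and afterwards applies $\pi^{-1}$. Request (R1) is a call to $\Marked(i-1)$, and is trivial for $i=0$. For (R2), it tests $y_0$ with $\Light(i)$ and then steps along the walk with $t=i+1$. After each crossing it calls $\Light(i)$ before computing the return rank. If a vertex is not light or an edge does not exist, it retraces its moves and answers $\bot$. The degrees are at most $K$ and are found with $\Port(i,i+1,\cdot)$. If all tests pass, it steps back to $y_0$ and calls $\Names(i,i+1)$. Only $O(1)$ bits are held during any of these calls.

\paragraph{The size of the stack} Give each non-elementary call a \emph{level} and a \emph{size} $j\ge1$ as follows.
\begin{center}
\begin{tabular}{lll}
routine & level & size $j$\\ \hline
$\Port(i,t,\cdot)$ and $\Rank(i,t)$ & $i+(t-i)/4$ & $t-i$\\
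$\Names(i,t)$ & $i+(t-i)/2$ & $t-i$\\
$\Present(t)$, in iteration $i$ & $t$ & $t-i$\\
$\Light(t-1)$, in iteration $i$ & $t-1/2$ & $t-i$\\
$\Marked(i)$ & $i+3/4$ & $1$
\end{tabular}
\end{center}
A suspended call of size $j$ needs $O(j)$ bits of stack. We have bounded its counters above. Its time parameters differ from those of its callee by $O(j)$, so it stores only the differences.

The level of the callee is always lower by at least $j/4$:
\begin{itemize}
\item From $\Port$ or $\Rank$, the level drops by $j/4$ for $\Present(i)$, and by $3j/4$ for a conversion with parameters $(h,t)$, $h>0$.
\item From $\Names$, it drops by $j/4$ for a conversion with parameters $(i,t)$. If $h>0$, it drops by $j$ for $\Rank(h,t)$ and by $j/2$ for $\Names(h,t)$.
\item From $\Present$, it drops by at least $3j/4$ for a conversion, and by $j-3/4$ for $\Marked(i)$.
\item From $\Light$, these two bounds are smaller by $1/2$, and $\Marked(i)$ is called only when $j\ge2$.
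\item From $\Marked$, it drops by at least $1/4$.
\end{itemize}
Levels are nonnegative. So the recursion terminates, and during a run of $\Present(t)$ the sizes of all suspended calls sum to at most $4t$. The total space is $O(t+\log n)$.
\end{proof}

\subsubsection{Rounds and Colors}

\begin{lemma}\label{lem:rounds}
Under the pocket rule, $|A_i|\le n(1-\delta)^i$ for all $i$, where $\delta=1/(4C)$.
\end{lemma}
\begin{proof}
Only light vertices get marked, so $A_{i+1}=V\setminus M_i$. We use induction on $i$. Every nonempty induced subgraph has a vertex of degree at most $C$, and hence $\sum_{x\in A_k}d_k(x)\le2C|A_k|$. A vertex of $A_i$ that is not light has $d_k(x)>K^{i+1-k}$ for some $k\le i$. The number of such vertices is at most
\[
\sum_{k=0}^{i}\frac{2C|A_k|}{K^{i+1-k}}\le 2Cn(1-\delta)^i\sum_{j\ge0}\frac{2^j}{K^{j+1}}\le\frac{4C}{K}\,n(1-\delta)^i=\delta n(1-\delta)^i.
\]
The graph $G[A_i]$ has at least $2\delta|A_i|$ disjoint deletable pockets, and each such vertex spoils at most one. Therefore $|A_{i+1}|\le(1-2\delta)|A_i|+\delta n(1-\delta)^i\le n(1-\delta)^{i+1}$.
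\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:color}]
By Lemmas~\ref{lem:sim} and~\ref{lem:rounds}, the $O(\log n)$ layers $A_i\setminus A_{i+1}$ partition $V$ and are computable in logspace. We color them in reverse order, as in~\cite{Pos19}.

For $v$ in layer $i$, let $Q_v$ be the lexicographically first subset of that layer that contains $v$ and is an $r$-deletable $C$-pocket of $G[A_i]$. Say that two vertices of the same layer \emph{conflict} if their pockets intersect or are adjacent. Each layer induces a graph of maximum degree at most $C$, so the conflict graph has bounded degree. To color it, orient its edges toward the larger vertex name. For each $a$, the $a$-th out-edges of all vertices form a rooted forest. Let $\phi(v)$ be the vector of parities of the depths of $v$ in these forests. This is a proper coloring with $O(1)$ colors, computable in logspace.

Now process the $O(\log n)$ pairs $(i,\varphi)$ of a layer and a value of $\phi$, in order of decreasing $i$. In stage $(i,\varphi)$, take every $v$ in layer $i$ with $\phi(v)=\varphi$. Erase any colors on $Q_v$, and give $Q_v$ the first list coloring that is compatible with the current colors of its neighbors. Such a coloring exists, since all colored vertices lie in $A_i$ and $Q_v$ is $r$-deletable in $G[A_i]$. The pockets of one stage are disjoint and nonadjacent, so the partial coloring stays proper. At the end every vertex is colored.

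Represent the state of a vertex by a position in its list, or by ``uncolored''. Its state after a stage depends on $O(1)$ states after the previous stage, and the dependence is computable in logspace. We thus have a circuit of depth $O(\log n)$ with bounded fan-in over a constant alphabet. Evaluate it depth-first, storing $O(1)$ bits per level and recomputing the current gate from the stored path. This takes logarithmic space.

For a maximal independent set, color $G$ with $O(1)$ colors and process the color classes greedily. This is a constant number of logspace steps.
\end{proof}

\section{Main Result: A Logspace Approximation Scheme}\label{sec:main}

\subsection{Algorithm}

\subsubsection{Outline}

We may assume that $G$ has an edge. Let $w=\max\{2,\lceil4/\eps\rceil\}$ and $\alpha=w^{-3}$. The first module builds a graph $J$ on $V\times\{1,\dots,w^2\}$. The second lists polynomially many subsets of $V(J)$. We project each nonempty listed set to $V$ and output the densest projection.

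\subsubsection{Main Modules}

\begin{framed}
\noindent\textbf{The coupled graph $J$.} Join $(u,a)$ and $(v,a')$ whenever $uv\in E$ and $|a-a'|\le w$.
\end{framed}

The second module does not use the structure of $J$. Its constants are
\[
c=\lceil(50/\alpha)^2\rceil,\qquad\beta=\min\{\alpha/100,\,2^{-11}\},\qquad\eta=\frac{\alpha}{81c},\qquad K=\lceil2^{15}c/\eta\rceil,
\]
together with an integer $s_0$ and a rational $\delta\in(0,1)$ such that
\begin{equation}\label{eq:const}
2^{-s_0}\le\eta^2/2\qquad\text{and}\qquad(1+\delta)^{s_0+1}\le1+\eta^2/2.
\end{equation}
Let $T=O(\log n)$ be an integer with $(1+\delta)^T\ge|V(J)|$.

Replace every edge of $J$ by $4c$ parallel edges. This scales all degrees and densities equally, and ensures that $\rho:=\rho(J)\ge2c$. Take a prime $p$ between $|E(J)|$ and $2|E(J)|$, and identify the edges with distinct elements of $\mathbb F_p$. Let $Z=\mathbb F_p^2$, and take $\Pi$ from Lemma~\ref{lem:maj}.

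\begin{framed}
\noindent\textbf{Sampled peeling with votes.} Do the following for each rate $q\in\{1/p,2/p,\dots,1\}$.

\smallskip\noindent\emph{Samples.} For $z=(z_1,z_2)\in Z$, let $J_z$ keep the edges $e$ with $(z_1e+z_2\bmod p)<qp$. Let $H$ be the disjoint union of all $J_z$. Its vertices are the \emph{copies} $(v,z)$ with $v\in V(J)$.

\smallskip\noindent\emph{Marking rule.} Run delayed peeling on $H$. A copy $x$ is \emph{low} at time $i$ if it is light at time $i$ and $d_i(x)\le c$. Put
\[
U_i(v)=\{z:\ (v,z)\in M_{i-1}\text{ or }(v,z)\text{ is low at time }i\},
\]
and let $(v,z)\in M_i$ if and only if $z\in\operatorname{Maj}(U_i(v))$.

\smallskip\noindent\emph{Output.} Let $a_t(v)$ be the fraction of the copies of $v$ that lie in $A_t$. For $t=0,\dots,T$, list the set $X_t=\{v:a_t(v)\ge\eta^2\}$.
\end{framed}

For uniform $z$, the edges are kept pairwise independently with probability $q$. A low copy stays low until it is marked. So, by induction, the sets $U_i(v)$ and $M_i$ only grow. The rule is local: the permutations act on the coordinate $z$, and (R2) is needed only for walks of length zero. By Lemma~\ref{lem:sim}, the module runs in logspace.

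\subsection{Discussion}

Call a nonempty set $X\subseteq V(J)$ a \emph{near-core} if all but at most $\alpha|X|$ of its vertices have at least $(1-3\alpha)\rho(J)$ edges into $X$. This notion is unaffected by the duplication of edges. We will show that some listed set is a near-core, and that the projection of any near-core is almost a densest subgraph of $G$.

We make no claim about an individual vertex. The few copies of a neighbor that are deleted too early or too late could be exactly those in which the connecting edge is sampled. Lemma~\ref{lem:pair} does bound the total number of edges affected in this way, and this is enough for a near-core.

\subsection{Analysis}

As $q$ increases, $q\rho$ grows in steps of $\rho/p\le1\le\alpha c$ until it reaches $\rho\ge2c$. We can therefore fix a rate $q$ with
\begin{equation}\label{eq:rate}
(1+\alpha)c\le q\rho\le(1+2\alpha)c.
\end{equation}
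In particular, $q\lceil\rho\rceil\le2c$. All probabilities and expectations below are over a uniform $z\in Z$.

\subsubsection{Some Vertex Survives}

\begin{lemma}\label{lem:survive}
There is a vertex $v$ with $\mu(U_i(v))\le1/4$ for all $i$.
\end{lemma}
\begin{proof}
Suppose not, and let $\sigma(v)$ be the first $i$ with $\mu(U_i(v))>1/4$. Let $F(v)=\{z:(v,z)\in M_{\sigma(v)-1}\}$. Lemma~\ref{lem:maj}(a) gives $\mu(F(v))\le\beta$. Hence more than $1/8$ of the copies of $v$ are low at time $\sigma(v)$.

Let $S$ be a densest set of $J$. Orient each edge inside $S$ toward the end with larger $\sigma$, breaking ties arbitrarily. For $v\in S$, let $Y_v$ count the out-edges of $v$ that are in $J_z$, and let $y_v=\E Y_v$. Let $W_v$ count those among them whose head $u$ has $z\in F(u)$. If a head $u$ has $z\notin F(u)$, then $(u,z)\in A_{\sigma(u)}\subseteq A_{\sigma(v)}$. So $Y_v-W_v\le c$ whenever $(v,z)$ is low at time $\sigma(v)$.

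By the inequalities of Chebyshev and Markov, the events $Y_v<y_v-4\sqrt{y_v}$ and $W_v>16\,\E W_v$ each have probability at most $1/16$. Some low copy avoids both, and therefore
\begin{equation}\label{eq:out}
y_v\le c+4\sqrt{y_v}+16\,\E W_v.
\end{equation}
Let $\nu_u$ be $q$ times the in-degree of $u$ in this orientation. Grouping the edges by their heads and applying Lemma~\ref{lem:pair}, we get $\sum_v\E W_v\le\sum_u(\beta\nu_u+\sqrt{\beta\nu_u})$. Both $y_v$ and $\nu_u$ have average $q\rho\le2c$ over $S$. Averaging~\eqref{eq:out} and using the concavity of the square root gives
\[
q\rho\le c+4\sqrt{2c}+32\beta c+16\sqrt{2\beta c}\le c+20\sqrt{2c}+32\beta c<(1+\alpha)c,
\]
since $\sqrt c\le\alpha c/50$ and $\beta\le\alpha/100$. This contradicts~\eqref{eq:rate}.
\end{proof}

\subsubsection{Survivors Form a Near-Core}

Let $\tau(v)$ be the first $i$ with $\mu(U_i(v))\ge3/4$, or $\infty$ if there is none. Marked copies count toward the next set $U_i(v)$, so repeated use of Lemma~\ref{lem:maj}(b) shows that for $s\ge0$,
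\begin{equation}\label{eq:decay}
\Pr[(v,z)\notin M_{\tau(v)+s}]\le\beta^{s+1}.
\end{equation}

For every integer $i$, let $B_i=\{v:\tau(v)>i\}$. Thus $B_i=V(J)$ for $i<0$, and $B_T\ne\emptyset$ by Lemma~\ref{lem:survive}. Choose an integer $t^*\le T$ that maximizes $|B_i|(1+\delta)^i$. By the choice of $T$, we have $t^*\ge0$ and $b:=|B_{t^*}|\ge1$. Put $b_k=b(1+\delta)^{t^*-k}$ for every integer $k$. Then
\[
|B_k|\le b_k\ \text{ for }k\le t^*,\qquad\text{and}\qquad b_{k-s}\le2^sb_k\ \text{ for }s\ge0.
\]

We measure the remaining copies by the potential $\Phi_k=\sum_v\sqrt{a_k(v)}$. Fix an orientation of $J$ with out-degrees at most $\lceil\rho\rceil$. By Lemma~\ref{lem:pair},
\begin{equation}\label{eq:mass}
\E\big[\mathbf 1_{(v,z)\in A_k}\cdot\#\{\text{out-edges of $v$ in $J_z$}\}\big]\le4c\sqrt{a_k(v)}.
\end{equation}
Every edge inside $A_k$ is an out-edge of a present copy. Hence $\sum_{x\in A_k}d_k(x)\le8c\,\Phi_k|Z|$.

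For $j\ge1$, call a copy $x$ \emph{$(t,j)$-heavy} if $x\in A_k$ and $d_k(x)>K^{t-k}$ for some $0\le k\le t-j$. If $\Phi_k\le3b_k$ for all such $k$, then
\begin{equation}\label{eq:heavy}
\frac{\#\{(t,j)\text{-heavy copies}\}}{|Z|}\le\sum_{k=0}^{t-j}\frac{24c\,b_k}{K^{t-k}}\le48c\,b_t\Big(\frac2K\Big)^j.
\end{equation}

\begin{lemma}\label{lem:potential}
For $0\le t\le t^*$ we have $\Phi_t\le3b_t$. Moreover, for each $s\ge1$, the vertices with $\tau(v)=t-s$ contribute at most $2^{-s}b_t$ to $\Phi_t$.
\end{lemma}
\begin{proof}
We use induction on $t$, so~\eqref{eq:heavy} is available for all $j\ge1$. Fix $s\ge1$, and let $j=\lceil s/2\rceil$ and $D=\{v:\tau(v)=t-s\}$. Then $|D|\le|B_{t-s-1}|\le2^{s+1}b_t\le8^jb_t$.

Consider a copy $x\in A_t$ of a vertex in $D$. If $m(x)\le t-j$, then $x$ is $(t,j)$-heavy by~\eqref{eq:remove}. Otherwise $x\notin M_{t-j}$, and by~\eqref{eq:decay} this holds for at most a $\beta^{s-j+1}\le\beta^j$ fraction of the copies of each vertex in $D$. By Cauchy--Schwarz and~\eqref{eq:heavy},
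\[
\Big(\sum_{v\in D}\sqrt{a_t(v)}\Big)^2\le|D|\Big(|D|\beta^j+48c\,b_t(2/K)^j\Big)\le b_t^2\Big((64\beta)^j+48c\,(16/K)^j\Big).
\]
Since $\beta\le2^{-11}$ and $K\ge2^{15}c$, each of the two terms is at most $32^{-j}$. Their sum is at most $16^{-j}\le4^{-s}$, which proves the second claim.

Summing over $s\ge1$, the vertices with $\tau(v)<t$ contribute at most $b_t$. The others lie in $B_{t-1}$ and contribute at most $2b_t$.
\end{proof}

\begin{lemma}\label{lem:core}
The set $X_{t^*}$ is a near-core.
\end{lemma}
\begin{proof}
Write $t=t^*$, $X=X_t$, $B=B_t$, and $a=a_t$. Each $v\in B$ has $\mu(U_t(v))<3/4$. So more than a quarter of its copies lie outside $M_{t-1}$, and these are present. Thus $B\subseteq X$.

By~\eqref{eq:const}, we have $|B_{t-s_0-1}\setminus B|\le\eta^2b/2$. By Lemma~\ref{lem:potential}, the vertices outside $B_{t-s_0-1}$ contribute at most $2^{-s_0}b\le\eta^2b/2$ to $\Phi_t$. Therefore
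\begin{equation}\label{eq:rest}
\sum_{u\notin B}\sqrt{a(u)}\le\eta^2b,\qquad\text{and so}\qquad|X\setminus B|\le\eta b.
\end{equation}

For $v\in B$, define three random variables. Let $Y_v$ count the edges of $J_z$ from $v$ to $X$. Let $W_v$ count the edges of $J_z$ from $v$ to vertices $u\notin X$ with $(u,z)\in A_t$. Let $I_v$ indicate that $(v,z)$ is $(t+1,1)$-heavy. If $z\notin U_t(v)$, then $(v,z)$ lies outside $M_{t-1}$ and is not low. In that case $I_v=1$ or $Y_v+W_v>c$. Consequently,
\begin{equation}\label{eq:either}
\Pr[Y_v>c]+\E[W_v+I_v]>1/4.
\end{equation}

We bound the second term on average. By~\eqref{eq:heavy} and Lemma~\ref{lem:potential},
\[
\sum_{v\in B}\E I_v\le96cb/K\le c\eta b.
\]
Split the edges counted by the $W_v$ according to the fixed orientation. Those directed out of a vertex $u\notin X$ contribute at most $4c\eta^2b$ in expectation, by~\eqref{eq:mass} and~\eqref{eq:rest}. For the others, let $\nu_u$ be $q$ times the number of edges directed from $B$ to $u$. Then $\sum_u\nu_u\le2cb$. Since $\sqrt{a(u)}<\eta$ outside $X$, Lemma~\ref{lem:pair} and~\eqref{eq:rest} bound their contribution by
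\[
\sum_{u\notin X}\sqrt{a(u)}\,(2\nu_u+1)\le4c\eta b+\eta^2b.
\]
Altogether, $\sum_{v\in B}\E[W_v+I_v]\le10c\eta b$.

It follows that all but at most $80c\eta b$ vertices $v\in B$ have $\E[W_v+I_v]\le1/8$. For these,~\eqref{eq:either} gives $\Pr[Y_v>c]>1/8$. This forces $\E Y_v>(1-\alpha)c$, since otherwise Chebyshev's inequality would give $\Pr[Y_v>c]\le1/(\alpha^2c)<1/8$. By~\eqref{eq:rate}, the number of edges from such a vertex to $X$ is
\[
\frac{\E Y_v}{q}>\frac{1-\alpha}{1+2\alpha}\,\rho\ge(1-3\alpha)\rho.
\]
Including $X\setminus B$, there are at most $(80c+1)\eta b\le\alpha|X|$ exceptional vertices.
\end{proof}

\subsubsection{Wrap Up}

\begin{lemma}\label{lem:couple}
If $X$ is a near-core of the coupled graph $J$, then its projection $S\subseteq V$ has density at least $(1-4/w)\rho(G)$.
\end{lemma}
\begin{proof}
We work with $J$ before the duplication of edges. The number of ordered pairs $(a,a')\in\{1,\dots,w^2\}^2$ with $|a-a'|\le w$ is $(2w+1)w^2-w(w+1)\ge(2w-1)w^2$. Taking all vertices of $J$ above a densest set of $G$ shows that $\rho(J)\ge(2w-1)\rho(G)$.

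For $v\in S$, let $h(v)$ be the largest $a$ with $(v,a)\in X$, and call $(v,h(v))$ the \emph{top} of $v$. At most $\alpha|X|\le\alpha w^2|S|=|S|/w$ tops are exceptional. So the degrees of the tops into $X$ sum to at least
\[
(1-1/w)\,|S|\,(1-3\alpha)(2w-1)\rho(G).
\]
Now take an edge $uv$ of $G$ inside $S$, with $\Delta=h(v)-h(u)\ge0$. The top of $u$ has at most $w+1+\min\{\Delta,w\}$ neighbors of the form $(v,a)\in X$. The top of $v$ has at most $\max\{w+1-\Delta,0\}$ neighbors of the form $(u,a)\in X$. These bounds add up to at most $2w+2$, so the same degree sum is at most $(2w+2)e(S)$. Since $3\alpha\le1/w$, we conclude that
\[
\frac{e(S)}{|S|}\ge\Big(1-\frac1w\Big)^2\,\frac{2w-1}{2w+2}\,\rho(G)\ge\Big(1-\frac4w\Big)\rho(G).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:core}, some listed set is a near-core. By Lemma~\ref{lem:couple}, the densest projection has density at least $(1-4/w)\rho(G)\ge(1-\eps)\rho(G)$. Building $J$, listing the sets, and selecting the densest projection are three logspace computations, so their composition runs in logspace.
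\end{proof}

\end{document}
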